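# The Critical Boost of a Condensate Vacuum and the Fate of Waves Approaching a Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract**

If the vacuum is a condensate at rest outside a black hole, an infalling wave is blueshifted until it mixes with the microscopic excitations of the condensate. We prove a sharp inequality for the outcome, valid for any number of linearly coupled fields and for spectra with roton minima. It involves only the Hawking temperature and the speeds and parities of the short waves. It yields the best possible bound on reflection, the exact probabilities for two-field condensates, and a universal law for the fraction of the wave that escapes conversion. The Boltzmann reflectivity is the supremum over one class of condensates, but a superfluid with a low sound speed exceeds it.

---

Current studies of gravitational wave echoes [1] often assume that a horizon reflects a wave of frequency $\omega$ with probability $e^{-\omega/T_H}$, where $T_H$ is the Hawking temperature. This factor was found by Kuchiev [2]. Oshita, Wang and Afshordi [3] derived it from a particular viscous wave equation, among other arguments, and proposed that it is universal. An older reason to expect something to happen near a horizon was given by Chapline [4]. He argued that a condensate vacuum has a critical boost, that infalling matter must exceed it, and that the information in classical coherent states then passes unitarily into microscopic excitations. His argument does not say how much is transferred. Later work treated a particular dispersion law near a critical surface [5], mode conversion in a freely falling medium [6], and the critical boost of a detector in flat space [7]. We know of no result that determines the transfer for a general spectrum of excitations.

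In this letter we obtain such a result for linear waves. First, we prove an inequality for the conversion probabilities in which no mass or coupling constant appears, and which is an equality for two fields. Secondly, we deduce sharp bounds on reflection, which show when the Boltzmann factor is an upper limit and when it is not. Thirdly, we show that if one kind of short wave outruns the long waves and all the others lag behind them, the probability of escaping conversion is asymptotically $e^{-(1-v)\omega/2T_H}$. Here $v$ is the speed of long waves divided by that of the fastest signal.

The starting point, as in ref. 4, is Landau's critical velocity [8],

$$v_c=\inf\,|\Omega(k)|/|k|, \tag{1}$$

taken over all branches of the spectrum. We describe the excitations by $N\ge2$ real fields $\phi$, whose Lagrangian in the rest frame of the condensate is

$$L=\tfrac12\,\phi_t\cdot E\phi_t+\tfrac12\,\phi\cdot G\phi_t-\tfrac12\,|\phi_\ell+D\phi|^2-\tfrac12\,\phi\cdot M\phi . \tag{2}$$

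Here $\ell$ is distance and the four matrices are real and constant. $E$ is symmetric and positive definite, and $G$ is antisymmetric. $M$ is symmetric and nonnegative, with kernel spanned by one unit vector $e_0$, and $De_0=0$. Thus the energy is positive, one mode is gapless, and the other $N-1$ modes are the microscopic excitations. Rotons are included. For example, a pair of fields on which $D$ is $k_0$ times a rotation by $90^\circ$ has branches $\Omega^2\propto m^2+(k\pm k_0)^2$.

Put $d=D^Te_0$ and $g=Ge_0$, both orthogonal to $e_0$. Let $D_\perp$ be the compression of $D$ to $e_0^\perp$, and let $\hat M=M+D_\perp^TD_\perp$ on that space. We require long waves to travel at unit speed in both directions, so that they define the metric. As the calculation below shows, this means

$$d\cdot\hat M^{-1}g=0,\qquad Z\equiv e_0\cdot Ee_0+g\cdot\hat M^{-1}g=(1+d\cdot\hat M^{-1}d)^{-1}. \tag{3}$$

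We also assume invariance under $(t,\ell)\to(-t,-\ell)$. That is, there is an orthogonal involution $\sigma$ that fixes $e_0$, commutes with $E$ and $M$, and anticommutes with $G$ and $D$. We can then take $E=\mathrm{diag}(n_j^2)$ with $n_j>0$, and $\sigma=\mathrm{diag}(\sigma_j)$. Short waves in channel $j$ have speed $1/n_j$, and we call the channel even or odd according to the sign of $\sigma_j$. We put $v=n_1=\min n_j$. Letting $k\to\infty$ in (1) gives $n_j\le1/v_c$.

Now place the condensate at rest in the near horizon metric $-\kappa^2\ell^2dt^2+d\ell^2$, where $\kappa=2\pi T_H$. The action is $\int\kappa\ell\,L\,dt\,d\ell$, with $\partial_t$ replaced by $\partial_t/\kappa\ell$. A radial wave of frequency $\omega>0$ has local frequency $\nu/\ell$, where $\nu=\omega/\kappa$, and obeys

$$\phi'=\Pi-D\phi,\qquad \frac1\ell(\ell\Pi)'=D^T\Pi+M\phi-\frac{\nu^2}{\ell^2}E\phi+\frac{i\nu}{\ell}G\phi . \tag{4}$$

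For real $\ell$ the derivative of $\ell\phi^\dagger\Pi$ is real, so the flux $\mathrm{Im}(\ell\phi^\dagger\Pi)$ is conserved.

The horizon $\ell=0$ is a regular singular point of the system for $(\phi,\ell\Pi)$. Its leading matrix is diagonalizable, with eigenvalues $\pm i\nu n_j$. No two of these differ by a nonzero integer, so the standard theory [9] gives

$$\phi_j=n_j^{-1/2}\left(\alpha_j\ell^{-i\nu n_j}+\beta_j\ell^{\,i\nu n_j}\right)+O(\ell), \tag{5}$$

and the amplitudes $\alpha,\beta$ determine the solution. Far from the horizon the microscopic modes are evanescent, and we discard solutions in which they grow. We shall see that the remaining solutions behave as

$$\phi=Z^{-1/2}\left(a\,\ell^{-i\nu}+b\,\ell^{\,i\nu}\right)e_0+O(1/\ell). \tag{6}$$

An infalling wave has $a=1$ and $\beta=0$. Then $b=R$ is the reflection amplitude, and $P_j=|\alpha_j|^2$ is the probability of approaching the horizon in channel $j$.

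With $x=\omega/4T_H$, assign to each channel a number in $(-1,1)$:

$$u_j=\frac{\sinh(1-n_j)x}{\sinh(1+n_j)x}\ \ \text{(even)},\qquad u_j=-\frac{\cosh(1-n_j)x}{\cosh(1+n_j)x}\ \ \text{(odd)}. \tag{7}$$

Let $s=\max(0,u_1,\dots,u_N)$ and $q=\max(0,-u_1,\dots,-u_N)$. Our main result is the following.

*For every condensate of this kind and every $\omega>0$, one has $|R|^2+\sum_jP_j=1$ and*

$$\sum_j\frac{P_j}{1-zu_j}\ \ge\ 1\qquad\text{whenever}\quad s\le z<1\quad\text{or}\quad-1<z\le-q . \tag{8}$$

*If $N=2$ and $u_1>0>u_2$, equality holds at both $z=u_1$ and $z=u_2$.*

The idea of the proof is to continue certain solutions around the horizon to negative $\ell$, and to bring them back with the symmetry $\sigma$. We first need the behavior at large complex $\ell$.

Write $\phi=\psi e_0+\chi$ and $\Pi=(p/\ell)e_0+\xi$, with $\chi$ and $\xi$ orthogonal to $e_0$, and put $W=\ell(\chi,\xi)$. Equations (4) become

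$$\begin{aligned}
\ell\psi'&=p-d\cdot\ell\chi,\\
\ell p'&=-\nu^2(e_0\cdot Ee_0)\psi-i\nu\,g\cdot\ell\chi+O(\ell^{-1})W,\\
W'&=\mathcal AW+(0,\ dp+i\nu g\psi)+O(\ell^{-1})(\psi,p,W),
\end{aligned}
\qquad
\mathcal A=\begin{pmatrix}-D_\perp&1\\ M&D_\perp^T\end{pmatrix}. \tag{9}$$

Each $O$ denotes a holomorphic matrix of the indicated order, acting on the vector that follows it.

If $\mathcal A$ had an eigenvalue $ik$ with $k$ real, its eigenvector would satisfy $\chi^\dagger M\chi+|(ik+D_\perp)\chi|^2=0$. This would force $\chi=\xi=0$, so there is no such eigenvalue. Physically, no excitation of nonzero momentum has zero energy, as a positive Landau velocity requires. Since $\mathcal A$ is a Hamiltonian matrix, exactly $N-1$ of its eigenvalues have negative real part. The operator $d/dr-\mathcal A$ therefore has a Green's function with $\|K(r)\|\le Ce^{-\delta|r|}$ for some $\delta>0$.

The first two terms on the right of the $W$ equation cancel when $\ell\chi=-\hat M^{-1}(dp+i\nu g\psi)$ and $\xi=D_\perp\chi$. Subtract this value from $W$ and call the remainder $V$. By (3), the leading terms of the other two equations are then $\ell\psi'=p/Z$ and $\ell p'=-\nu^2Z\psi$. Accordingly we set

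$$\psi=Z^{-1/2}(\eta_1\ell^{-i\nu}+\eta_2\ell^{\,i\nu}),\qquad p=i\nu Z^{1/2}(\eta_2\ell^{\,i\nu}-\eta_1\ell^{-i\nu}).$$

The powers $\ell^{\pm i\nu}$ are bounded for $-\pi\le\arg\ell\le0$. In that sector

$$\eta'=f_1\equiv O(\ell^{-1})V+O(\ell^{-2})\eta,\qquad V'-\mathcal AV=f_2\equiv O(\ell^{-1})(\eta,V). \tag{10}$$

On the half plane $\mathrm{Im}\,\ell<-h$, equations (10) are satisfied by any holomorphic solution of

$$\eta(\ell)=(a,b)-\int_1^\infty f_1(r\ell)\,\ell\,dr,\qquad V(\ell)=\int_{-\infty}^{\infty}K(r)f_2(\ell-r)\,dr \tag{11}$$

for which the supremum norms $\|\eta\|$ and $\|\ell V\|$ are finite. The first integral is at most $C(\|\eta\|+\|\ell V\|)/h$. Because $|\ell|\le|\ell-r|(1+|r|/h)$, the second integral multiplied by $\ell$ is at most $C(\|\eta\|+\|\ell V\|/h)$. For large $h$, (11) is therefore a contraction in the norm $\|\eta\|+h^{-1/2}\|\ell V\|$. It has a unique solution, linear in $(a,b)$, and

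$$\eta=(a,b)+O(1/\ell),\qquad V=O(1/\ell). \tag{12}$$

This solution extends to the closed lower half plane, apart from the origin, since (4) has no other finite singular point. Gronwall's inequality, applied to (10) on vertical segments of length $h+1$, carries (12) to both ends of the real axis. We call this two-dimensional space of solutions $\mathcal X$.

The same estimates work on the half line $\ell\ge h$. There we restrict the second integral in (11) to $\ell-r\ge h$ and add a term $e^{\mathcal A(\ell-h)}V_0$, with $V_0$ in the stable subspace of $\mathcal A$. This gives one solution for each $(a,b,V_0)$. Conversely, suppose that $\eta$ and $V$ are bounded on the half line. Variation of constants gives the second integral equation, hence $V=O(1/\ell)$, and hence the first integral equation. The space $\mathcal V$ of these bounded solutions, which are the ones we keep, therefore has dimension $N+1$. Its elements obey (6), and it contains $\mathcal X$.

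We identify a solution with its amplitudes $X=(a,b,\alpha,\beta)$. Its flux is $\nu(|b|^2-|a|^2)$ at infinity and $\nu(|\beta|^2-|\alpha|^2)$ at the horizon. By polarization, the Hermitian form

$$[X,\tilde X]=\alpha^\dagger\tilde\alpha-\beta^\dagger\tilde\beta-\bar a\tilde a+\bar b\tilde b \tag{13}$$

vanishes for every pair of elements of $\mathcal V$. In particular, a solution with $a=0$ and $\beta=0$ is zero. Counting dimensions, $(a,\beta)$ are free coordinates on $\mathcal V$, and the map $(a,\beta)\mapsto(b,\alpha)$ is unitary. The infalling solution $Y$ thus exists, is unique, and satisfies $|R|^2+\sum_j P_j=1$.

We now use the symmetry. If $(\phi,\Pi)$ solves (4), so does $(\sigma\phi(e^{-i\pi}\ell),\,-\sigma\Pi(e^{-i\pi}\ell))$. For a solution in $\mathcal X$ the new solution lies in $\mathcal V$, because (12) holds at the negative end of the axis. Its amplitudes follow from (5) and (6):

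$$\Lambda X=\left(\lambda_0a,\ \ b/\lambda_0,\ \ \lambda_j\alpha_j,\ \ \beta_j/\lambda_j\right),\qquad \lambda_0=e^{-\pi\nu},\quad\lambda_j=\sigma_je^{-\pi\nu n_j}. \tag{14}$$

So for any prescribed $(a,b)$ there is an $X$ such that both $X$ and $\Lambda X$ belong to $\mathcal V$. Note also that the numbers (7) are

$$u_j=\frac{\lambda_j-\lambda_0}{1-\lambda_0\lambda_j},$$

an increasing function of $\lambda_j$.

To prove (8), take $s<z<1$ or $-1<z<-q$; the end points follow by continuity. Define

$$\Delta=(1-\lambda_0\Lambda)-z(\Lambda-\lambda_0),\qquad\Gamma=(1-\lambda_0\Lambda)\Delta^{-1}.$$

The matrix $\Delta$ is diagonal. Its entries on $a,\ b,\ \alpha_j,\ \beta_j$ are respectively

$$1-\lambda_0^2,\qquad-z(\lambda_0^{-1}-\lambda_0),\qquad(1-\lambda_0\lambda_j)(1-zu_j),\qquad(1-\lambda_0\lambda_j)(u_j-z)/\lambda_j ,$$

none of which vanishes. The corresponding entries of $\Gamma$ are $1$, $0$, $1/(1-zu_j)$ and $u_j/(u_j-z)$. They are real, so $\Gamma$ is self-adjoint for the form (13).

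Choose $X\in\mathcal X$ so that $\Delta X$ has $(a,b)=(1,R)$. Both $\Delta X$ and $\Gamma\Delta X=(1-\lambda_0\Lambda)X$ lie in $\mathcal V$. The difference $Y_0=Y-\Delta X$ lies in $\mathcal V$ and has $a=b=0$, so its horizon amplitudes satisfy $|\alpha|=|\beta|$. Since the form vanishes on $\mathcal V$, we have $[Y,\Gamma Y]=[Y_0,\Gamma Y_0]$. Written out, with the amplitudes of $Y_0$ on the right, this is

$$\sum_j\frac{P_j}{1-zu_j}-1=\sum_j\frac{|\alpha_j|^2}{1-zu_j}-\sum_j\frac{u_j}{u_j-z}\,|\beta_j|^2 . \tag{15}$$

Every coefficient in the first sum on the right exceeds $1/(1+|z|)$. Every coefficient in the second is less than $1/(1+|z|)$: it is nonpositive if $u_jz\ge0$, and equals $|u_j|/(|u_j|+|z|)$ otherwise. As $|\alpha|=|\beta|$, the right side is nonnegative, and (8) follows.

For the case of equality, let $N=2$ and $z=u_i\neq0$. Now $\Delta$ annihilates the component $\beta_i$ but is still invertible on $(a,b)$. Hence $\Delta\mathcal X$ is a two-dimensional subspace of $\{\beta_i=0\}\subset\mathcal V$. That set is itself two-dimensional, so $Y=\Delta X$ for some $X\in\mathcal X$. The relation $[(1-\lambda_0\Lambda)X,Y]=0$ is then (8) with equality. This completes the proof.

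Consider first what (8) implies for reflection. If $s$ or $q$ is zero, the choice $z=0$ gives $R=0$. Otherwise, add the inequalities at $z=s$ and $z=-q$ with weights $q(1-s^2)$ and $s(1-q^2)$. The function

$$\frac{q(1-s^2)}{1-su}+\frac{s(1-q^2)}{1+qu}$$

is convex on $-q\le u\le s$ and equals $(s+q)/(1+sq)$ at both ends. The weights add up to $(s+q)(1-sq)$. We obtain $1-sq\le(1-|R|^2)/(1+sq)$, that is,

$$|R|\le sq . \tag{16}$$

For two fields with $u_1=s>0$ and $u_2=-q<0$, the two equalities in (8) can be solved:

$$|R|=sq,\qquad P_1=\frac{q(1-s^2)(1+sq)}{s+q},\qquad P_2=\frac{s(1-q^2)(1+sq)}{s+q}. \tag{17}$$

Thus (16) is sharp at every frequency.

If all channels are even, the inequalities $v\le n_j\le1/v_c$ turn (16) into a bound in terms of the critical velocity:

$$|R|\le\frac{\sinh(1-v)x}{\sinh(1+v)x}\cdot\frac{\sinh(v_c^{-1}-1)x}{\sinh(v_c^{-1}+1)x}<e^{-\omega/2T_H}. \tag{18}$$

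The first inequality is attained by two fields with $G=D=0$, where $E$ has eigenvalues $v^2$ and $v_c^{-2}$ and $e_0\cdot Ee_0=1$. The middle expression tends to $e^{-\omega/2T_H}$ as $v$ and $v_c$ tend to zero. The Boltzmann factor is therefore exactly the supremum of $|R|^2$ over even condensates. If odd channels are present but none is faster than the long waves, then $q\le1/\cosh2x$, so $|R|^2<4e^{-\omega/T_H}$.

With no restriction on the channels we only know that $|\lambda_j|\le e^{-\pi\nu v}$, and (16) gives

$$|R|\le\frac{\sinh\left[(1-v)\omega/2T_H\right]}{\sinh\left[(1+v)\omega/2T_H\right]} . \tag{19}$$

This too is attained. Take an even gapless field and an odd field of mass $m$, with $E=v^2\mathbf 1$, $D=0$ and $|g|^2=m^2(1-v^2)$. This is the quadratic Lagrangian for the phase and amplitude of a relativistic superfluid, with its parameters held constant. By (17) it saturates (19), so $|R|^2\sim e^{-2v\omega/T_H}$ at high frequency. For $v<1/2$ this is exponentially larger than the Boltzmann factor, which is therefore not a universal limit.

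The bound (19) holds even without the symmetry $\sigma$, which was not used in constructing $\mathcal X$ and $\mathcal V$. Let $\tau=e^{-2\pi\nu v}$ and $\tau_0=e^{-2\pi\nu}$. For $X\in\mathcal X$, conservation of flux on the negative axis reads

$$\sum_j\left(e^{-2\pi\nu n_j}|\alpha_j|^2-e^{2\pi\nu n_j}|\beta_j|^2\right)=\tau_0|a|^2-\tau_0^{-1}|b|^2 .$$

Subtracting $\tau$ times the identity $[X,X]=0$ gives

$$(\tau^{-1}-\tau)|\beta|^2\le(\tau-\tau_0)|a|^2+(\tau_0^{-1}-\tau)|b|^2 .$$

Unitarity gives $|b-Ra|^2\le(1-|R|^2)|\beta|^2$. The choice $b=0$ shows that $v\le1$, and that $R=0$ if $v=1$. If $v<1$, choose $a=-\bar R/(\tau-\tau_0)$ and $b=1/(\tau_0^{-1}-\tau)$. The two inequalities then combine to

$$(\tau^{-1}-\tau)\left[\frac{|R|^2}{\tau-\tau_0}+\frac1{\tau_0^{-1}-\tau}\right]\le1-|R|^2 .$$

This rearranges to $|R|\le(\tau-\tau_0)/(1-\tau\tau_0)$, which is (19).

We return to symmetric condensates and to the question raised in ref. 4, namely how much of the wave is handed to the microscopic excitations. Suppose first that $v=1$, so that no signal outruns the long waves. Then every $u_j\le0$, and (8) with $z>0$ forces the whole wave into even channels with $n_j=1$. Nothing is reflected and nothing enters a slower channel, however deep a roton minimum may be. For linear waves, a critical velocity below that of light is thus not enough to produce the transfer.

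Suppose next that $v<1$ and that $n_j\ge n_2>1$ for all $j\ge2$. Channel 1 must be even, because (8) fails if all the $u_j$ are negative. Hence $s=u_1$, and the other $u_j$ lie in $[-q,-q']$, where $q'=\min_{j\ge2}|u_j|>0$. Let $Q=1-P_1-|R|^2$ be the converted fraction. At $z=s$ and $z=-q$, (8) implies

$$1\le\frac{P_1}{1-s^2}+\frac{1-P_1}{1+sq'},\qquad1\le\frac{1-Q}{1+sq}+\frac{Q}{1-q^2}.$$

Therefore, at every frequency,

$$\frac{q'(1-s^2)}{s+q'}\ \le\ P_1\ \le\ 1-Q\ \le\ \frac{q(1+sq)}{s+q}. \tag{20}$$

For large $\nu$, put $\epsilon=e^{-2\pi\nu v}+e^{-\pi\nu(n_2-1)}$. Both $q$ and $q'$ equal $\lambda_0(1+O(\epsilon))$. Both $s+q$ and $s+q'$ equal $\lambda_1(1+O(\epsilon))$. The two ends of (20) then agree, and

$$P_1=e^{-(1-v)\omega/2T_H}\left[1+O\!\left(e^{-v\omega/T_H}+e^{-(n_2-1)\omega/2T_H}\right)\right]. \tag{21}$$

The same formula holds for $1-Q$. The implied constant depends only on $v$ and $n_2$. It is independent of the number of fields, their masses and couplings, and the shape of any roton minimum. For even condensates the upper bound in (20) may also be derived with $z=-\lambda_0$, which gives

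$$1-Q\le e^{-(1-v)\omega/2T_H}\qquad\text{for all }\omega>0 . \tag{22}$$

These formulas make the transfer of information quantitative. The energy is positive, so the quantized scattering creates no pairs and acts on each frequency as a beam splitter. When the other inputs are in their ground state, an infalling coherent state becomes a product of coherent states, and the slow channels receive the fraction $Q$ of its energy. The map from the infalling mode to channel 1 is a pure loss channel, whose quantum capacity is $\max\{0,\log_2[P_1/(1-P_1)]\}$ [10]. For an even condensate, (22) shows that this capacity vanishes once

$$\omega\ge\frac{2T_H\ln2}{1-v}.$$

The threshold resembles Landauer's $T\ln2$ [11], although nothing has been erased. Nor is the conversion Hawking radiation, as ref. 4 conjectured it might be, since this condensate emits nothing in its ground state. The Hawking temperature enters through the half turn around the horizon in (14).

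Our results are exact for the near horizon metric. Applying them to a nonextremal black hole involves the usual approximation that the mixing occurs where this metric is accurate, as it should when $\omega$ and $\kappa$ are far below the microscopic scale. We have assumed linear, lossless fields and a static condensate. In particular, the viscous model of ref. 3 lies outside our class. The slow excitations themselves drift toward the horizon, and we have not shown that interactions return their information to infinity. The information puzzle itself is therefore not settled here.

Finally, the method has a close relative in the theory of nonadiabatic transitions. Continuation around a horizon goes back to Unruh [12], and analyticity in a half plane of position is known to suppress reflection in optics [13]. The nearest precedent is due to Sinitsyn [14], who combined such a continuation with a discrete symmetry to constrain multistate Landau–Zener–Coulomb models. Equation (21) also recalls the Brundobler–Elser survival formula [15]. Those results concern unitary evolution in which every channel propagates. In our problem the flux is indefinite and all but one of the modes are evanescent at infinity, so the connection formula contains unknown evanescent amplitudes. The new step is (15), which shows that their total contribution has a definite sign.
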